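\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\tr}{\mathop{\rm tr}}
\begin{document}

\title{ELECTROWEAK INTERACTIONS --\\ SCREENING OF GAUGINOS AND HIGGSINOS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The one-loop chargino and neutralino contribution to $\Delta\rho$ is bounded
for arbitrary complex mass parameters, to all orders in $M_W$. If all these
particles are heavier than $m\gg M_W$, its maximum is
$(3g^2+g'^2)^2v^2/(1536\pi^2m^2)$, up to corrections of relative order $M_W/m$.
\end{abstract}

The paper falls into two parts. In the first one I recall what is known about
virtual gauginos and higgsinos, and state the new bounds. The second one
contains their derivation.

\section{Status of the Screening}

\subsection{Light superpartners and $\Delta\rho$}

Precision data leave little room for new sources of breaking of the custodial
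$SU_V(2)$ symmetry. Pokorski \cite{POK} has stressed that the Minimal
Supersymmetric Standard Model (MSSM) meets this requirement by its structure,
without fine-tuning. In particular, gauginos and higgsinos may be light. For
this sector his statement is qualitative, and my aim is to turn it into
inequalities valid in the whole parameter space.

The one-loop contribution to $\Delta\rho=\alpha T$ has long been known as a sum
over mass eigenstates \cite{OLD}. Its size has been judged from numerical
evaluations \cite{OLD,MTW,HNO}, and the figure $10^{-4}$ quoted in the review
\cite{DJO} is an estimate rather than a bound. Formulae explicit in the
Lagrangian parameters exist at the leading order in $M_W^2$. The work closest to
the present one is that of Marandella, Schappacher and Strumia \cite{MSS}, who
give such a formula with the bino neglected. The matching onto dimension-six
operators, bino included, has been done since \cite{EFT}. To my knowledge, the
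maximum over the parameter space has not been determined.

\subsection{The bounds}

I use the standard tree-level mass matrices, in the conventions of \cite{HNO},
with arbitrary complex $M_1$, $M_2$, $\mu$ and arbitrary $\tan\beta$. The
chargino masses are $m_{C_1}\le m_{C_2}$, and
\[
s=\sin2\beta,\quad c=\cos2\beta,\quad \tau=\tan^2\theta_W\approx0.29,\quad
\kappa=\frac{g^2}{64\pi^2}\approx6.75\times10^{-4}.
\]
Let $\Delta\rho=\Delta\rho_W+\Delta\rho_B$, where $\Delta\rho_W$ is the value
for a decoupled bino, $|M_1|\to\infty$. Put
\[
m=\min(|\mu|,m_{C_1})>0,\qquad \epsilon=M_W^2/m^2 .
\]
For $\tan\beta\ge1$ one has $m^2\ge m_{C_1}^2-2M_W^2\cos^2\beta$, so $m$ is
essentially the lighter chargino mass. There are three results.
\begin{itemize}
\item[a)] To all orders in $M_W$,
\begin{equation}
-\tfrac{17}{60}\,\kappa\epsilon\,c^2\le\Delta\rho_W\le
\tfrac32\,\kappa\epsilon\,c^2 . \label{A}
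\end{equation}
The constant $3/2$ is optimal for every $\tan\beta\ne1$.
\item[b)] To all orders in $M_W$ and for any $M_1$, even with a massless
neutralino,
\begin{equation}
|\Delta\rho_B|\le\kappa\epsilon\Big[\tau\big(\tfrac{11}3+4s^2\big)+2\tau^2c^2
+\tau c^2\big(4\epsilon+\tfrac{128}{63}\epsilon^2\big)\Big]. \label{B}
\end{equation}
\item[c)] Let $\bar m=\min(|M_1|,|M_2|,|\mu|)\gg M_W$ and $\tau\le0.3$. Then,
with a remainder uniform in all the parameters,
\begin{equation}
\Delta\rho\le\kappa\frac{M_W^2}{\bar m^2}\left[\frac{(3+\tau)^2}{6}
+{\cal O}\Big(\frac{M_W^2}{\bar m^2}\Big)\right]. \label{C}
\end{equation}
The leading term is attained for $M_1=-M_2$, $|M_2|=|\mu|$,
$\tan\beta\to\infty$.
\end{itemize}
The mixing block of the neutralino mass matrix has norm $M_Z$, so $\bar m$
differs from the lightest neutralino mass by at most $M_Z$. With
$M_W=gv/2$, result c) therefore gives the maximum quoted in the abstract. It
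amounts to $7.9\times10^{-6}\,(1~{\rm TeV}/\bar m)^2$.

Adding a) and b) we get, for $\tau=0.29$,
\begin{equation}
|\Delta\rho|\le\kappa\epsilon\,(2.74+1.16\,\epsilon+0.59\,\epsilon^2).
\label{TOT}
\end{equation}
This is below $1.7\times10^{-3}$, $1.4\times10^{-4}$ and $1.2\times10^{-5}$
for $m=100$ GeV, 300 GeV and 1 TeV, respectively. We shall see that the number
2.74 cannot be replaced by anything smaller than 1.99.

\subsection{What is left open}

All the statements are at one loop and concern $\Delta\rho$ only. The other
oblique parameters, which also enter $M_W$ and $\sin^2\theta_{eff}$, are not
bounded here. The optimal constant in (\ref{C}) is established at the leading
order. For $m$ close to $M_W$ one has to use (\ref{A}) and (\ref{B}). They are
not tight there, since they do not exploit the repulsion of the two chargino
levels.

\section{Custodial Symmetry Breaking\\ by Charginos and Neutralinos}

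\subsection{Propagators and vertices}

I set $M_W=1$ and $\Delta\rho=\kappa I$. The Euclidean loop momentum has length
$\omega$, $t=\omega^2$, and a prime denotes $d/d\omega$. The standard device of
keeping the propagators in matrix form lets us avoid any diagonalization. If
${\cal M}$ is the mass matrix of the eight Weyl fermions, let
\[
R=(\omega+i{\cal H})^{-1},\qquad
{\cal H}=\begin{pmatrix}0&{\cal M}^\dagger\\ {\cal M}&0\end{pmatrix},
\]
and let $T_a$ be the $SU_L(2)$ generators on this doubled space. At zero
momentum the $Z$ may be replaced by $W^3$. After the Dirac trace, the usual
fermion loop reads
\begin{equation}
I=\int_0^\infty t\,dt\,(3\Pi_\perp-\Pi_\parallel),\qquad
\Pi=\tr(T_3RT_3R^\circ)-\tr(T_1RT_1R^\circ). \label{I}
\end{equation}
Here $R^\circ=R^\dagger$ for the three polarizations perpendicular to the loop
momentum, and $R^\circ=R$ for the parallel one. The integral converges because
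an isospin-two quantity needs four Higgs insertions. For one colour of the
top-bottom doublet, (\ref{I}) gives Veltman's result \cite{VEL} in the form
$I=\int t^2[(t+m_t^2)^{-1}-(t+m_b^2)^{-1}]^2dt$.

Each charge state carries a two-dimensional chirality index. For a complex $z$
let $\hat z=\left(\begin{smallmatrix}0&z^*\\ z&0\end{smallmatrix}\right)$.
Matrices $a=a_0+i\hat z$ with real $a_0$ will be called planar. Their products
are quaternions. I write $\bar a$ for the adjugate,
$\langle a\rangle=\frac12\tr a$ and $|a|^2=\det a$. For quaternions
$|\langle a\rangle|\le|a|$ and $|ab|=|a||b|$. For planar ones also
$\sigma_3a\sigma_3=\bar a$, and $aba$ is again planar. Further notation is
\[
h=t+|\mu|^2,\quad y=1/h,\quad k=h+1,\quad w=t+|M_2|^2,\quad
q_j=\omega+i\hat M_j,
\]
\[
C=(t+m_{C_1}^2)(t+m_{C_2}^2),\qquad N=hC+c^2t .
\]

The higgsino doublet couples to the wino $\lambda^+$ through $\sqrt2\,{\sf y}$,
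and to $\lambda^Z=\lambda^3-\sqrt\tau\,\lambda^B$ through $-{\sf y}$, where
${\sf y}=\left(\begin{smallmatrix}0&\sin\beta\\ \cos\beta&0\end{smallmatrix}\right)$.
The conjugate doublet couples in the same way with
$\sin\beta\leftrightarrow\cos\beta$. Now
\[
2{\sf y}^\dagger(\omega+i\hat\mu)^{-1}{\sf y}=\Sigma+\xi\sigma_3,\qquad
\Sigma=y(\omega-is\,\widehat{\mu^*}),\quad \xi=c\,\omega y .
\]
On eliminating the higgsinos, $\lambda^\pm$ thus get the self-energies
$\Sigma\pm\xi\sigma_3$, and $\lambda^Z$ gets $\Sigma$. Define
\[
q=q_2+\Sigma,\quad q_\pm=q\pm\xi\sigma_3,\quad p=q^{-1},\quad
\ell=p\Sigma,\quad r=1-\ell=pq_2,
\]
and let a tilde reverse the order of factors. Then $D_+=\det q_\pm=C/h$ and
$D=|q|^2=D_++\xi^2=N/h^2$. The gaugino blocks of $R$ are
\[
G_\pm=q_\pm^{-1}=(\bar q\mp\xi\sigma_3)/D_+,\qquad
\Phi\equiv\tau G_{BB}=\tau(q_1+\tau\Sigma r)^{-1},
\]
\[
G_{33}=p+\ell\Phi\tilde\ell,\qquad G_{3Z}=p-\ell\Phi\tilde r,\qquad
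G_{ZZ}=p+\delta,\qquad \delta=r\Phi\tilde r .
\]

The matrix $R$ is the free higgsino propagator plus a term which passes through
these blocks. Contributions to $\Pi$ containing the free term cancel between
$T_3$ and $T_1$, since $T_a^2=1/4$ on the higgsinos. In the remaining ones, the
higgsinos only add $E_\pm=E\pm e\sigma_3$ to the gauge vertices, where
\[
(E,e)_\perp=\tfrac12(y,\,cy),\qquad (E,e)_\parallel=\tfrac12(\Sigma',\,\xi').
\]
Namely, $T_3$ acts on $\lambda^\pm$ as $\pm(1+E_\pm)$ and on $\lambda^Z$ as
$-e\sigma_3$. Up to a sign, $T_1$ connects $\lambda^\pm$ with
$(\lambda^3+E_\pm\lambda^Z)/\sqrt2$. For either polarization we obtain
\begin{align}
\Pi=\sum_\pm{\rm Re}\tr G_\pm^\circ\Big[&(1+E_\pm)(G_\pm-p)(1+E_\pm)
-(E_\pm r-\ell)\,\Phi\,(\tilde rE_\pm-\tilde\ell)\Big]\nonumber\\
&+e^2\tr\big[(p+\delta)^\circ\sigma_3(p+\delta)\sigma_3\big]. \label{PI}
\end{align}

\subsection{Winos and higgsinos}

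A decoupled bino corresponds to $\Phi=0$. The traces follow from the identity
\[
\langle\bar aU\bar bU\rangle=2(a\cdot U)(b\cdot U)-(a\cdot b)(U\cdot U),
\qquad a\cdot b\equiv\langle\bar ab\rangle,
\]
with $U=1+E_+$. The two signs in (\ref{PI}) contribute equally. Let
$\eta=\omega(1+y)$ and $V=1+y/2$. In the perpendicular case we need
\[
q_+\cdot U=q_+^\dagger\cdot U=\eta V-\xi e,\quad q\cdot U=\eta V,\quad
U\cdot U=V^2-e^2,
\]
\[
q_+^\dagger\cdot q=2\eta^2-D,\qquad q_+^\dagger\cdot q_+=2\eta^2-D-\xi^2 .
\]
In the parallel case $U=(1+q_+')/2$, so that
\[
2q_+\cdot U=\eta+D_+'/2\equiv a_+D_+,\qquad
2q\cdot U=\eta+D'/2\equiv a_0D,\qquad q_+\cdot q=D .
\]
The result is
\[
\Pi_\perp=c^2y^2\left[\frac{2t}{D_+^2}+\frac{2t(1+y)}{D_+D}
+\frac{t(1+y)^2}{D^2}-\frac1{2D}\right],
\]
\[
\Pi_\parallel=2a_+(a_+-a_0)+\frac{\xi'^2}{2D}=\frac{(2a_+\xi-\xi')^2}{2D}.
\]
Introduce the dimensionless variables
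\[
X=\frac{tk}{C},\quad Y_1=\frac tk,\quad Y_2=\frac{tC}{N},\quad
Y_3=\frac{t(w+1)}{C},\quad j=2X+Y_3 .
\]
Since $dC/dt=k+w+1$, we have $2a_+\xi-\xi'=cy(2j-1)$. We arrive at the exact
formula
\begin{equation}
I_W=c^2\!\int_0^\infty\!\frac{dt}{t^2}\Big[3X^2Y_1^2+3X^2(Y_1+Y_2)^2
-2XY_1Y_2(1-j+j^2)\Big]. \label{IW}
\end{equation}
Notice that the phases enter only through the chargino masses.

The four variables are bounded by the spectrum. Let
\[
L=t+m^2,\qquad L_2=t+m_{C_2}^2,\qquad x=t/L,\qquad
\frac{dt}{t^2}=\frac{dx}{m^2x^2}.
\]
The numbers $|\mu|^2+1\pm c$ and $|M_2|^2+1\pm c$ are diagonal entries of the
two squared chargino mass matrices. Hence they lie between $m_{C_1}^2$ and
$m_{C_2}^2$, which also gives the lower bound on $m^2$ quoted in Section 1.2.
It follows that $k$ and $w+1$ lie between the two factors of $C$. Their sum
equals the sum of those factors, so $k(w+1)\ge C$. Moreover $C\ge2t$, so
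$hC\le N\le kC$. Therefore
\begin{equation}
0\le X\le x,\qquad 0\le Y_1\le Y_2\le x,\qquad Y_1\le Y_3\le x . \label{BOX}
\end{equation}

The integrand of (\ref{IW}) is not largest at the corner of this region. This
is cured by adding total derivatives. With $\nabla F=t\,dF/dt-F$ we have
$\int\nabla F\,dt/t^2=0$ whenever $F/t$ vanishes at both ends. We use
\[
\nabla(X^2Y_1^2)=X^2Y_1^2(3-2X-2Y_3),\qquad
\nabla(XY_1^2)=XY_1^2(2-X-Y_1-Y_3).
\]
Adding the second expression and subtracting four times the first turns the
integrand into
\begin{align}
F={}&XY_1^2(6X+Y_3-Y_1-2Y_3^2)\nonumber\\
&+X(Y_2-Y_1)\big[3X(3Y_1+Y_2)-2Y_1(1-j+j^2)\big]. \label{F}
\end{align}
From $(j-1-x)^2\ge0$ we get $1-j+j^2\ge(1+2x)j-2x-x^2$. Together with
(\ref{BOX}) this gives
\begin{align*}
F\le{}&XY_1^2(6X+x-Y_1-2Y_1^2)\\
&+X(Y_2-Y_1)\big[X(5Y_1+3x-8xY_1)+2Y_1\big(2x+x^2-(1+2x)Y_1\big)\big].
\end{align*}
The right-hand side is convex in $X$ and vanishes at $X=0$, so it is enough to
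bound it at $X=x$. With $Y_1=\nu x$, the square bracket is then
$x^2[3+9\nu-2\nu^2-x(6\nu+4\nu^2)]\ge0$. We may thus put $Y_2=x$, and the
expression becomes
\[
6x^4-2x^5-x^4(1-\nu)\big[(1-x)(3-3\nu+\nu^2)+x(1+\nu+3\nu^2-2\nu^3)\big].
\]
Hence $F\le6x^4-2x^5$, and $I_W\le3c^2/2m^2$. For $|M_2|=|\mu|\to\infty$ at
fixed $x$, all four variables tend to $x$, so the constant is optimal.

For the lower bound note that $1-j+j^2\le1+6X$. The square bracket in (\ref{F})
is then at least $-2Y_1$, and
\[
F\ge Y_1^2(6X^2-2XY_3^2)-2XY_1(x-Y_1)\ge-x^6/6-x^3/2 .
\]
This integrates to $-17/60m^2$ and completes the proof of (\ref{A}).

\subsection{Can a light bino spoil the screening?}

We now collect the terms of (\ref{PI}) which contain $\Phi$. Let $A=Er-\ell$
for each polarization, and $\varepsilon=\xi^2/D_+$. The sum over the two signs
removes the terms odd in $\sigma_3$. Since $p$ and $\delta$ are planar, we find
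\begin{equation}
I_B=\int_0^\infty t\,dt\,\Big[4\big\langle\Phi(\Xi_\parallel-3\Xi_\perp)\big\rangle
+\tfrac32c^2y^2\langle\delta^2\rangle-\tfrac12\xi'^2|\delta|^2\Big], \label{IB}
\end{equation}
\[
\Xi_\parallel=\tilde ApA+\varepsilon\big(\tilde ApA+e^2\tilde r\bar pr\big)
-\frac{\xi e}{D_+}(\tilde Ar+\tilde rA).
\]
The expression for $\Xi_\perp$ is the same with $p\leftrightarrow\bar p$.
Equations (\ref{IW}) and (\ref{IB}) are the complete one-loop result. As a
check, for $M_1=M_2=\mu=0$ and $\tan\beta\to\infty$ they give
$I=12\ln2-5+(16\ln2-11)\tau+{\cal O}(\tau^2)$. The same follows from (\ref{I})
in the mass basis, where the massive states are two Dirac fermions with masses
$\sqrt2M_W$ and $M_Z$.

The first terms of $\Xi_\parallel$ and $\Xi_\perp$ largely cancel. To display
this, use $\ell'=p(\Sigma'r-\ell)$, $\bar pp=1/D$, and the identity
$a^2=2\langle a\rangle a-|a|^2$ for $a=p$ and $a=\Sigma$:
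\[
\tilde A_\parallel pA_\parallel=\tfrac14\tilde r\Sigma'p\Sigma'r
-\tfrac12(\tilde\ell\ell)',\qquad
\tilde A_\perp\bar pA_\perp=\frac{y^2}{4D}q_2pq_2+\frac{\tilde\ell\ell}{2\omega}
-\frac{|\Sigma|^2}{2\omega D}.
\]
The $\tilde\ell\ell$ terms combine into a derivative of
$\omega^3\tilde\ell\ell$, which we integrate by parts. The contribution of the
first terms to the square bracket of (\ref{IB}) is then replaced by
\begin{align}
J={}&\langle\Phi\tilde r\Sigma'p\Sigma'r\rangle
+\frac{3y^2}{D}\big\langle\Phi(\bar q_2+\tilde\ell q_2)\big\rangle\nonumber\\
&+\frac{6s^2|\mu|^2y^2}{\omega D}\langle\Phi\rangle
+2\langle\Phi'\tilde\ell\ell\rangle . \label{J}
\end{align}

The bino mass enters only through $\Phi$. As $G_{BB}$ is a diagonal block of
$R$, and $R'=-R^2$, we have for any $M_1$
\[
|\Phi|\le\tau/\omega,\qquad |\Phi'|\le\tau/t .
\]
Next, $|\Sigma|^2=y^2(t+s^2|\mu|^2)\le y$, $|\Sigma'|=y|1-2\omega\Sigma|\le y$
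and $|\xi'|\le|c|y$. We also know that $D\ge D_+\ge LL_2/h$, that
$L\le h\le L_2-1$ and that $w\le L_2-1$. Consequently
\[
|p|^2\le\frac1L,\quad |r|^2\le\frac hL,\quad |\ell|^2\le\frac1{LL_2},\quad
|A|\le\frac3{2L},\quad \varepsilon\le\frac{c^2t}{L^3}.
\]
In particular the boundary terms, bounded by $\tau t/L^2$ up to a constant,
vanish. For the second term of (\ref{J}) we use in addition
$\sqrt{wL}\,(1+|\ell|)\le\sqrt{wL}+\sqrt{w/L_2}\le L_2$. Thus
\[
|J|\le\frac{(1+3)\tau}{\omega L^{5/2}}+\frac{2\tau}{L^3}
+\frac{8\tau s^2|\mu|^2}{th^2L}.
\]
With the measure $t\,dt$, the three terms give $8\tau/3m^2$, $\tau/m^2$ and at
most $4\tau s^2/m^2$. For the last one, substitute $t=|\mu|^2\nu$ and use
$L\ge m^2(1+\nu)$.

The remaining terms of each $\Xi$ are bounded by
$c^2(\frac52tL^{-11/2}+\frac32\omega L^{-4})$. Multiplied by $16\tau/\omega$
and integrated, they give $\tau c^2(128/63m^6+4/m^4)$. Finally, the terms
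quadratic in $\delta$ are bounded by $2\tau^2c^2/tL^2$, which gives
$2\tau^2c^2/m^2$. The sum is (\ref{B}). The same estimates show, by dominated
convergence, that $I_B\to0$ for $|M_1|\to\infty$.

\subsection{How large can $\Delta\rho$ be?}

Let now $\bar m\gg1$ and redefine $L=t+\bar m^2$, $x=t/L$. Up to relative
errors ${\cal O}(1/L)$, uniformly in the parameters,
\[
p=q_2^{-1},\quad r=1,\quad \Phi=\tau q_1^{-1},\quad \Phi'=-\tau q_1^{-2},\quad
C=wh,\quad N=wh^2 .
\]
These errors change $I$ by ${\cal O}(\bar m^{-4})$, and so do the terms of
$\Xi$ left out of $J$. Put
\[
u=\omega q_2^{-1},\quad b=\omega q_1^{-1},\quad X=|u|^2,\quad B=|b|^2,\quad
Y=t/h,\quad \omega\Sigma=Y+\varsigma .
\]
Then $X,B,Y\le x$ and $|\varsigma|^2=s^2Y(1-Y)$. We add
$\tau^2c^2\nabla(BY^2)$ to the terms quadratic in $\delta$. From (\ref{F}),
(\ref{IB}) and (\ref{J}), the leading term is
\begin{equation}
I=\int_0^\infty\frac{dt}{t^2}\,\big[c^2f+\tau(f_0+f_1+f_2)\big], \label{LO}
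\end{equation}
\begin{align*}
f&=2XY^2(3X-Y^2)+2\tau^2BY^2(B-Y^2),\\
f_0&=Y^2\big[\big(3+(1-2Y)^2\big)\langle ub\rangle-2\langle u^2b^2\rangle\big],\\
f_1&=-2Y\big\langle\varsigma\,\big(Y(1-2Y)\{u,b\}+\{u^2,b^2\}\big)\big\rangle,\\
f_2&=4Y^2\langle u\varsigma b\varsigma\rangle+6XB|\varsigma|^2
-2\langle u^2\varsigma b^2\varsigma\rangle .
\end{align*}
For $\tau=0$ this agrees with eq.~(6b) of \cite{MSS} in the three limits
$|\mu/M_2|\to0,1,\infty$. For $M_1=0$, $s=0$ and $|M_2|=|\mu|$ it gives
\[
|\mu|^2I=\tfrac32+\tfrac43\tau+\tfrac43\tau^2>1.99 ,
\]
which is the limit on possible improvements of (\ref{TOT}). We now bound the
four terms in turn. Integrals are taken with the measure $dt/t^2$ and quoted
in units of $\bar m^{-2}$.

The function $f$ is convex in $X$ and in $B$. It is therefore largest for
$X=x$ and for $B=0$ or $B=x$. In both cases it increases with $Y$, and at $Y=x$
the value for $B=x$ is the larger one. Hence $\int f\le3/2+\tau^2/6$.

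Next, $f_2\le s^2Y(1-Y)(4xY^2+8x^2)$. Substituting $t=|\mu|^2\nu$ shows that
$\int xY^3(1-Y)\le1/12$. The inequality $hL\ge(t+|\mu|\bar m)^2$ shows that
$\int x^2Y(1-Y)\le1/6$. Thus $\int f_2\le5s^2/3$.

For $f_0$ introduce
\[
P=\sqrt{XB},\qquad a=\frac{X+B}2,\qquad n=\frac{P|M_1+M_2|}{\omega}\le1 ,
\]
so that $P\le a\le x$. One finds
\[
z\equiv\langle ub\rangle=a-n^2/2,\qquad
\langle u^2b^2\rangle=P^2(1-4a+4z).
\]
We shall also need
\[
XB|M_1M_2|/t=P\sqrt{(1-X)(1-B)}\le P(1-P),
\]
which implies $z\ge2P^2-P\ge-1/8$. The relevant total derivatives are
\[
\nabla(Y^2z)=Y^2[(2-2Y-2a)z+P^2],\qquad \nabla(Y^2P^2)=Y^2P^2(3-2a-2Y).
\]
Adding the second and subtracting twice the first replaces $f_0$ by $Y^2H(Y)$,
where
\[
H(Y)=4Y^2a+4a^2-P^2(1+2a+2Y)-2n^2(Y^2+a-2P^2).
\]
From $(x-X)(x-B)\ge0$ we have $P^2\ge x(2a-x)$. Moreover
$x^2+a-2P^2\ge a(1-x)$. It follows that
\[
3x^2-H(x)\ge2(1-x)(x-a)(x+2a)+2n^2a(1-x).
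\]
On the other hand, using $z\ge-1/8$ and $2Y^2\le x+Y$,
\[
Y^2[H(x)-H(Y)]=Y^2(x-Y)[4(x+Y)z-2P^2]\ge-\tfrac32x^2(x^2-Y^2).
\]
The two inequalities combine into
\begin{equation}
\Theta\equiv3x^4-Y^2H(Y)\ge\tfrac32x^2(x^2-Y^2)+2Y^2n^2a(1-x)\ge0 .
\label{TH}
\end{equation}
Thus $\int f_0=1-\theta$, with $\theta=\int\Theta\ge0$.

The term $f_1$ is linear in $s$, and we control it by the deficit $\theta$. The
traceless parts of $\frac12\{u,b\}$ and $\frac12\{u^2,b^2\}$ are $-i\hat z_1$
and $-i\hat z_2$, where
\[
z_1=\frac{P^2}{\omega}(M_1+M_2),\qquad
z_2=2P^2z_1-\frac{2P^4}{\omega t}\big(|M_1|^2M_2+|M_2|^2M_1\big).
\]
The last bracket has modulus $|M_1M_2||M_1+M_2|$. Hence
\[
|f_1|\le4Y|\varsigma|PnK,\qquad K=|Y(1-2Y)+2P^2|+2P(1-P).
\]
If the quantity under the modulus is non-negative, then $K\le2x+1/8$. If it is
negative, then $Y>1/2$ and $K\le x+1/4\le2x$.

Write $1-Y=(1-x)+(x-Y)$ in $|\varsigma|^2$ and compare with the two terms of
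(\ref{TH}):
\[
Y^3P^2n^2(1-x)\le x^2Y^2n^2a(1-x),\qquad
Y^3P^2n^2(x-Y)\le\tfrac12x^4(x^2-Y^2).
\]
This gives $f_1^2\le8s^2x^2K^2\Theta$. By the Cauchy--Schwarz inequality,
\[
\Big(\int f_1\Big)^2\le8s^2\theta\int_0^1\big(2x+\tfrac18\big)^2dx
\le12.8\,s^2\theta ,
\]
and therefore $\int f_1-\theta\le3.2\,s^2$. Collecting the four estimates,
\[
\bar m^2I\le c^2\Big(\frac32+\frac{\tau^2}6\Big)
+\tau\Big(1+\frac{73}{15}s^2\Big)
\le\frac{(3+\tau)^2}{6}-s^2\Big(\frac32-\frac{73}{15}\tau\Big).
\]
The last bracket is positive for $\tau\le0.3$. For $s=0$, $X=B=Y=x$ and $n=0$
every step is an equality. This proves (\ref{C}).

\section{Summary}

The screening of gauginos and higgsinos in $\Delta\rho$ is indeed a structural
property of the MSSM. At one loop it is expressed by explicit inequalities
which hold for all phases and mixings, to all orders in $M_W$, and with no
lower limit on the neutralino mass.

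For a decoupled bino the contribution is at most
$\frac32\kappa\cos^22\beta\,M_W^2/m^2$, and the constant is the best possible.
With the bino included and all masses well above $M_W$, the maximum is
$(3g^2+g'^2)^2v^2/(1536\pi^2\bar m^2)$. It is reached for degenerate states,
opposite signs of the gaugino masses and large $\tan\beta$.

The projected FCC-ee uncertainty on $\Delta\rho$ used in \cite{HNO} is
$1.3\times10^{-5}$. By (\ref{TOT}), a one-loop effect of that size from this
sector would require $\min(|\mu|,m_{C_1})$ to be below 1 TeV, whatever the
other parameters are.

\end{document}
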